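\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\re}{Re}
\newcommand{\kr}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\title[Quadratic Dirichlet $L$-functions by adding fractions]
{Amortized computation of quadratic Dirichlet $L$-functions by adding fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Hiary's theorem that the quadratic Dirichlet
$L$-functions with conductor in a dyadic window can be evaluated in poly-log
time on average. The proof rests on the periodicity of the Kronecker symbol in
its upper argument. The only fast algorithm it needs is polynomial
multiplication.
\end{abstract}

\maketitle

\section{Introduction}

Fix a real number $t$, put $s=1/2+it$, and let $\chi$ run over the primitive
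quadratic Dirichlet characters with conductor $q\in[Q,Q+\Delta)$, where
$1\le\Delta<Q/2$. Write $\lambda:=\log(Q/\epsilon)$, and let $\tau(q)$ be the
number of divisors of $q$. Hiary \cite[Theorem 1.1]{hiary} showed that, after a
precomputation using $O(Q\lambda^4)$ operations and $O(Q\lambda^4)$ bits of
storage, each $L(s,\chi)$ can be found to within $\epsilon$ in
$O(\tau(q)\lambda)$ operations on numbers of $O(\lambda)$ bits. We give a
simpler proof of this result, in the following slightly stronger form.

\begin{theorem}\label{main thm}
Let $Q\ge2$ and $0<\epsilon\le1$. A table of the values $L(1/2+it,\chi)$, each
correct to within $\epsilon$, for all primitive quadratic characters $\chi$ with
conductor in $[Q,2Q)$ can be computed using $O(Q\lambda^2\log^2(Q\lambda))$
elementary operations on integers of $O(\lambda)$ bits, and $O(Q\lambda^2)$ bits
of storage. The implied constants depend only on $t$.
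\end{theorem}

Since $\log(Q\lambda)\ll\lambda$, building the table is within Hiary's bounds
for the precomputation, and afterwards an evaluation is a single look-up. So
Theorem~\ref{main thm} contains his theorem.\footnote{Larger $\epsilon$ adds
nothing. If $1<\epsilon\le\sqrt Q$, replacing $\epsilon$ by $1$ at most doubles
$\lambda$. If $\epsilon>\sqrt Q$ and $Q$ is large, then $0$ is a valid output by
the convexity bound.} We call an integer of $O(\lambda)$ bits a \emph{word}. An
operation is an addition, subtraction, multiplication, division with remainder,
comparison or memory access on words. Real numbers, including $t$, are held in
fixed-point form.

The proof in \cite{hiary} replaces $\chi(n)$ by a quadratic Gauss sum, removes
the resulting condition $(n,q)=1$ by inclusion-exclusion over the prime factors
of $q$, and evaluates a family of exponential sums by the Odlyzko--Sch\"onhage
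algorithm \cite{os}. It also needs the derivatives of an incomplete gamma
function, and it separates odd from even conductors. None of these steps appears
here.

Our strategy is as follows. The power series of $e^{-u}$ reduces the smoothed
functional equation to $O(\lambda)$ sums $\sum_{n\le N}c_n\kr dn$, where $d$ is
the discriminant of $\chi$, $N^2\asymp Q\lambda$, and the $c_n$ depend on $d$
only through its sign. As a function of $d$, the $n$-th term has period $4n$.
So the generating function of the sum is a sum of $N$ fractions, of total degree
$O(N^2)$. We add the fractions and expand the result as a power series. This is
done in exact arithmetic, and gives the sum for every $d$ at once.

The overall plan of separating $n$ from $q$ and then evaluating at many points
is Hiary's. A Taylor expansion was used for the separation by Stopple
\cite{stopple}; we expand at the origin instead, where the coefficients are
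explicit. Periodicity in $d$ was used by Alderson and Rubinstein \cite{ar} to
look up character values, though they sum over $n$ separately for each $d$. Sums
of rational functions occur in \cite{os}, where they are evaluated
approximately. Adding fractions in a binary tree is a standard device
\cite{bernstein}, and Hirsch, Kessler and Mendlovic \cite{hkm} apply it to
denominators $1-x^n$ in their work on counting primes. Our contribution is the
observation that this device can replace the Gauss sums and everything that
follows them in \cite{hiary}.

Sections \ref{main sum}--\ref{periodic} set up the algorithm, and
Section~\ref{proof} proves the theorem. Section~\ref{improvements} records two
refinements. Three routine estimates are left to Section~\ref{lemmas}.

\section{The main sum}\label{main sum}

For any integer $d$, let $\kr dp$ be the Legendre symbol if $p$ is an odd prime,
and let $\kr d2$ be $0$, $1$ or $-1$ according as $d$ is even, $\pm1$ modulo $8$,
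or $\pm3$ modulo $8$. Extending completely multiplicatively in the lower
argument gives the Kronecker symbol $\kr dn$ for $n\ge1$. The primitive
quadratic characters are exactly the $\chi_d(n)=\kr dn$ with $d\ne1$ a
fundamental discriminant. The conductor of $\chi_d$ is $q=|d|$, its value at
$-1$ is the sign of $d$, and its root number is $1$; see
\cite[\S9.3, \S10.1]{mv}.

Let $\mathfrak a=0$ if $d>0$ and $\mathfrak a=1$ if $d<0$, and put
\[
z:=\frac{s+\mathfrak a}2,\qquad \gamma_q:=(q/\pi)^z\,\Gamma(z),\qquad
G(w):=\int_1^\infty e^{-wy}y^{z-1}\,dy\quad(w>0).
\]
Thus $\re z$ is $1/4$ or $3/4$. On the critical line, the classical smoothed
functional equation \cite[\S10.1]{mv} reads
\begin{equation}\label{afe}
\gamma_q\,L(s,\chi_d)=2\re\sum_{n=1}^\infty\kr dn n^{\mathfrak a}\,G(\pi n^2/q).
\end{equation}

We may assume that $Q$ is an integer, and from now on $Q\le q<2Q$. Choose an
integer $W\ge2$ with $W\asymp\lambda$ such that, for both values of
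$\mathfrak a$,
\begin{equation}\label{W choice}
16\,Q^2e^{-W}\le\epsilon\,|\Gamma(z)|.
\end{equation}
This is possible because $Q^2/\epsilon\le e^{2\lambda}$ and $\lambda\ge\log2$.
Set
\[
N:=\lceil\sqrt{QW}\,\rceil,\qquad K:=100\,W,
\]
so that $2Q\le QW\le N^2\le4QW$. By Lemma~\ref{tail lemma}, the terms with $n>N$
contribute at most $Q^2e^{-W}$ in modulus to the sum in \eqref{afe}.

\section{The Taylor expansion}\label{taylor}

Completing the range of integration in $G$ gives
\begin{equation}\label{complete}
G(w)=\Gamma(z)w^{-z}-\int_0^1e^{-wy}y^{z-1}\,dy.
\end{equation}
We expand $e^{-wy}$ in powers of $wy$, which replaces the last integral by
\[
P_K(w):=\sum_{k=0}^{K-1}\frac{(-w)^k}{k!\,(z+k)}.
\]
For $n\le N$ we have $\pi n^2/q\le4\pi W\le K/e^2$. So by
Lemma~\ref{taylor lemma}, the replacement changes the sum of the first $N$ terms
in \eqref{afe} by at most $N^2e^{-K}\le Q^2e^{-W}$.

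Only powers of $w=\pi n^2/q$ remain, and each is a function of $n$ times a
function of $q$. Accordingly, define
\begin{gather*}
D(d):=\sum_{n\le N}\kr dn n^{-s},\qquad
M_k(d):=\sum_{n\le N}\kr dn n^{\mathfrak a}\left(\frac nN\right)^{2k},\\
a_k(q):=\frac{(-\pi N^2/q)^k}{k!\,(z+k)}.
\end{gather*}
Since $\mathfrak a-2z=-s$ and $|\gamma_q|\ge|\Gamma(z)|/2$, we arrive at
\begin{equation}\label{formula}
L(s,\chi_d)=2\gamma_q^{-1}\re\left[\gamma_qD(d)-\sum_{k=0}^{K-1}a_k(q)M_k(d)\right]
+\mathcal R,
\end{equation}
where $|\mathcal R|\le8Q^2e^{-W}/|\Gamma(z)|\le\epsilon/2$ by \eqref{W choice}.

\section{Periodic sums}\label{periodic}

We use one standard fact about fast arithmetic. Suppose that $\log M\ll\lambda$
and $2\le m\ll N^2$. Then two polynomials of degree at most $m$ over
$\mathbb Z/M\mathbb Z$ can be multiplied using $O(m\log m)$ operations and $O(m)$
words. One lifts them to $\mathbb Z$, multiplies by the complex fast Fourier
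transform, and rounds; see \cite{ss} or \cite[\S4.3.3]{knuth}.\footnote{Each of
the $O(\log m)$ layers of a transform magnifies entries and errors by a bounded
factor, and the pointwise product by $O(mM)$. So $O(\lambda)$ bits give every
coefficient with error less than $1/2$. The roots of unity are tabulated once,
in $O(N^2+\lambda)=O(N^2)$ operations.}

\begin{theorem}\label{periodic thm}
Let $\eta=\pm1$, and let $c_1,\dots,c_N$ be integers of $O(\lambda)$ bits. The
sums
\[
S(q):=\sum_{n\le N}c_n\kr{\eta q}n,\qquad 0\le q<N^2,
\]
can all be computed exactly using $O(N^2\log^2N)$ operations and $O(N^2)$ words.
\end{theorem}

\begin{proof}
By its definition, $\kr dn$ depends only on $d$ modulo $4n$. Indeed, each odd
prime factor of $n$ divides $4n$, and so does $8$ if $n$ is even. Hence
\[
\sum_{q=0}^\infty S(q)x^q=\sum_{n\le N}\frac{A_n(x)}{1-x^{4n}},\qquad
A_n(x):=c_n\sum_{q=0}^{4n-1}\kr{\eta q}n x^q.
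\]
Each symbol here costs $O(\log N)$ operations by the Euclidean algorithm
\cite[\S1.4]{cohen}, so writing down the $A_n$ costs $O(N^2\log N)$. Take
$M=3+2\sum_n|c_n|$. Then $S(q)$ is determined by its residue modulo $M$, and we
may work over $\mathbb Z/M\mathbb Z$.

Add the fractions in pairs, by the rule
\[
\frac AB+\frac{A'}{B'}=\frac{AB'+A'B}{BB'},
\]
then add the results in pairs, and so on. A fraction formed from a set $I$ of
indices has numerator and denominator of degree at most $\sum_{n\in I}4n$. In
any one round these bounds total $2N(N+1)$, so the round takes $O(N^2\log N)$
operations and $O(N^2)$ words. After $\lceil\log_2N\rceil$ rounds we have a
single fraction $A/B$, with $B(0)=1$.

To expand it, put $U=1-B$ and choose $J$ with $N^2\le2^J<2N^2$. As $x$ divides
$U$,
\[
\frac AB=\frac A{1-U}\equiv A\,(1+U)(1+U^2)(1+U^4)\cdots(1+U^{2^{J-1}})
\pmod{x^{2^J}}.
\]
The right side takes at most $2J$ multiplications modulo $x^{2^J}$, each costing
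$O(N^2\log N)$ operations. Its coefficients are the required $S(q)$ modulo $M$.
\end{proof}

\section{Proof of Theorem~\ref{main thm}}\label{proof}

\begin{proof}
Treat each sign $\eta$ of $d$ in turn. Formula \eqref{formula} is built from
Kronecker symbols and the numbers
\begin{equation}\label{numbers}
n^{-s},\qquad n^{\mathfrak a}(n/N)^{2k},\qquad \gamma_q,\qquad\gamma_q^{-1},
\qquad a_k(q),
\end{equation}
where $n\le N$ and $0\le k<K$. All of these are at most $e^{O(\lambda)}$ in
modulus, because $|a_k(q)|\le4e^{4\pi W}$ and $|\gamma_q|^{\pm1}\ll Q$. Replace
each of them by an element of $2^{-b}\mathbb Z[i]$ within distance $2^{-b}$.
When multiplied out, \eqref{formula} has $e^{O(\lambda)}$ terms, each involving
at most three of these numbers. So its value changes by at most
$e^{O(\lambda)}2^{-b}$, which is less than $\epsilon/2$ for a suitable integer
$b\asymp\lambda$. It therefore suffices to evaluate the rounded formula exactly.
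By Lemma~\ref{coefficient lemma}, the rounded numbers cost $O((N+Q)\lambda)$
operations in all.

After rounding, the $K+2$ sums $2^b\re D$, $2^b\operatorname{Im}D$ and $2^bM_k$
have the form considered in Theorem~\ref{periodic thm}. Since $2Q\le N^2$, that
theorem gives their values at $d=\eta q$ for all $q\in[Q,2Q)$ in
\[
O(KN^2\log^2N)=O(Q\lambda^2\log^2(Q\lambda))
\]
operations. We handle one sum at a time, generating its coefficients when they
are needed and reusing the work space. The storage is then
$O(N^2+KQ)=O(Q\lambda)$ words, that is, $O(Q\lambda^2)$ bits.

Finally, substituting into \eqref{formula} takes $O(K)$ operations for each $q$.
We do this for every $q\in[Q,2Q)$ and store the result at the address
$(\eta,q)$. The entries for which $\eta q$ is not a fundamental discriminant are
never consulted, so no factoring is required.
\end{proof}

\section{Improvements}\label{improvements}

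The sums $M_k(d)$ do not involve $t$. So if $t$ ranges over a fixed bounded
interval, as in a search for low zeros, they can be computed once, with $W$ and
$b$ chosen for the whole interval. A new value of $t$ then needs
Theorem~\ref{periodic thm} only for $D(d)$, and the whole new table costs
$O(Q\lambda\log^2(Q\lambda))$ operations.

The dependence on $t$ in Theorem~\ref{main thm} is polynomial. Apart from
reducing arguments such as $t\log n$ modulo $2\pi$, the size of $t$ enters only
through $|\Gamma(z)|^{-1}$, which is at most $e^{O(1+|t|)}$ by Stirling's
formula. So the theorem holds with absolute constants if $\lambda$ is replaced by
$\log(Q/\epsilon)+|t|$.

Our method does not settle the question, raised in \cite{hiary}, of reaching
poly-log average time in windows much shorter than $Q$. The periods $4n$ add up
to more than $Q$ however short the window is.

\section{Lemmas}\label{lemmas}

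\begin{lemma}\label{tail lemma}
We have $|G(w)|\le e^{-w}/w$ for $w>0$, and
\[
\sum_{n>N}n^{\mathfrak a}\,|G(\pi n^2/q)|\le Q^2e^{-W}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $|y^{z-1}|\le1$ for $y\ge1$. Since $\pi/q>1/Q$, it
shows that the $n$-th term of the sum is at most $Qe^{-n^2/Q}$. So the sum is at
most
\[
Q\int_N^\infty 2u\,e^{-u^2/Q}\,du=Q^2e^{-N^2/Q}\le Q^2e^{-W}.\qedhere
\]
\end{proof}

\begin{lemma}\label{taylor lemma}
If $H$ is a positive integer and $0<w\le H/e^2$, then
\[
|G(w)-\Gamma(z)w^{-z}+P_H(w)|\le e^{-H}.
\]
\end{lemma}

\begin{proof}
For $u\ge0$, Taylor's theorem gives
$|e^{-u}-\sum_{k<H}(-u)^k/k!|\le u^H/H!$. Use this with $u=wy$ in
\eqref{complete} and integrate. The error is at most
$w^H/H!\le(ew/H)^H\le e^{-H}$.
\end{proof}

\begin{lemma}\label{coefficient lemma}
Let $b\asymp\lambda$. The numbers \eqref{numbers} can be approximated to within
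$2^{-b}$ by elements of $2^{-b}\mathbb Z[i]$, in order of increasing $k$, using
$O(\lambda)$ operations and $O(1)$ words of work space for each $n$ and each $q$.
\end{lemma}

\begin{proof}
We work with $B=O(\lambda)$ fractional bits and round at the end. The constant
$\pi$, logarithms and complex exponentials are given to this precision by
$O(\lambda)$ terms of their usual series, after argument reduction
\cite[Chapter 4]{bz}. This takes care of $n^{-s}$ and $(q/\pi)^z$. The number
$n^{\mathfrak a}(n/N)^{2k}$ comes from its predecessor on multiplying by
$n^2/N^2\le1$, which does not magnify earlier errors.

For $0<w\ll\lambda$, generate $u_k=(-w)^k/k!$ by $u_k=-u_{k-1}w/k$. An error made
at step $j$ reaches step $k$ multiplied by $w^{k-j}j!/k!\le e^w$, and an error
in $w$ itself is magnified by $O(e^w)$. So the first $O(\lambda)$ terms are found
with error $e^{O(\lambda)}2^{-B}$. Taking $w=\pi N^2/q$ gives the $a_k(q)$.

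The same recursion gives $\Gamma(z)$, and hence $\gamma_q^{\pm1}$. For by
Lemmas~\ref{tail lemma} and~\ref{taylor lemma},
\[
|\Gamma(z)-m^zP_{8m}(m)|\le2e^{-m}
\]
for every positive integer $m$. It remains to choose $m\asymp\lambda$ large
enough, and then $B\asymp\lambda$ large enough.
\end{proof}

\end{document}
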